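# Sharp Kerr Bound for Acoustic Black Holes in Large Exciton-Polariton Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form the critical angular momentum of a stationary acoustic black hole in a large ring-pumped exciton-polariton condensate. For almost every subcritical angular momentum, outside the modulationally unstable regime, we construct exact transonic solutions of the dissipative Gross-Pitaevskii equation with a reservoir. Above the critical value we prove that no axisymmetric black hole fed by a smooth condensate exists. The formula accounts for the loss of the horizon seen in earlier simulations.

---

A fluid that flows faster than its own sound traps phonons as a black hole traps light [1]. Polariton fluids suit this analogy because their losses provide a drain, and a horizon has been observed in a one-dimensional polariton flow [2]. In two dimensions the flow can also rotate, and one may ask whether its angular momentum obeys a Kerr bound.

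Solnyshkov *et al.* [3] estimated that a horizon of radius $r_H$ around an absorbing defect holds at most about $r_H/\xi$ vortices, where $\xi$ is the healing length. A linear growth of the horizon radius with vortex number was recently found for merging vortices [4]. Svetlichnyi, Chaika and Yakimenko [5] simulated a condensate created by a ring pump $P(r)$. They saw the inner horizon disappear when the vortex street approached the radius $r_*$ at which the pump crosses its threshold $P_{\rm th}$. The critical charge was read from the simulations. No formula for it was given, and neither existence of the black hole below it nor nonexistence above it was proved.

In this work we prove both statements for large rings, with the critical charge

$$
m_c^2=\frac{2M_0g_c}{\hbar^2\gamma_c}\,\sup_{r>r_*}\frac{P(r)-P_{\rm th}}{r_*^{-2}-r^{-2}} . \tag{1}
$$

The limiting flow is a rotating version of the local density approximation of Wouters, Carusotto and Ciuti [6]. It is also a "soft global mode" in the sense of Pier, Huerre and Chomaz [7,8], who derived the frequency selection rule for Ginzburg-Landau equations by matched asymptotics. Those treatments are formal. Here the quantum pressure and the reservoir are kept throughout.

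***Model*** – We use the same equations [9] as Ref. [5], with $\hbar=M_0=1$, $g_c>0$ and $g_R\ge0$:

$$
\begin{aligned}
i\partial_t\psi&=\Big[-\tfrac12\nabla^2+g_c|\psi|^2+g_Rn_R+\tfrac i2(Rn_R-\gamma_c)\Big]\psi,\\
\partial_tn_R&=P-(\gamma_R+R|\psi|^2)\,n_R .
\end{aligned}
$$

A stationary state is a nonzero solution $\psi=\Psi(r)e^{im\phi-i\mu t}$, $m>0$, that is regular on the axis and decays exponentially. With $\rho=|\Psi|^2$, $n_R=P/(\gamma_R+R\rho)$ and the net gain $\Gamma=Rn_R-\gamma_c$, it obeys

$$
\Psi''+\frac{\Psi'}r=Q\Psi,\qquad Q=\frac{m^2}{r^2}+2(g_c\rho+g_Rn_R-\mu)+i\Gamma . \tag{2}
$$

Primes denote $d/dr$. We write $z=\Psi'/\Psi=A+iv$, so that $v$ is the radial velocity and

$$
z'=Q-z^2-z/r,\qquad(\ln\rho)'=2A . \tag{3}
$$

A horizon is a circle on which $v^2=g_c\rho$.

A large ring is described by $P=\Pi(x)$, where $x=\varepsilon r$, in the limit $\varepsilon\to0$, $\varepsilon m\to\ell>0$ at fixed material constants. The profile $\Pi\ge0$ is smooth and integrable, with bounded slope. It exceeds $P_{\rm th}=\gamma_c\gamma_R/R$ on $(a,b)$, where $a=\varepsilon r_*>0$. It lies below $P_{\rm th}$ outside $[a,b]$ and has nonzero slope at $a$ and $b$. Both pumps of Ref. [5] have this shape.

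The flux $J=r\rho v$ satisfies $J'=r\rho\Gamma$ and vanishes at $0$ and $\infty$. Hence $J<0$ for $0<x\le a$ and $J>0$ for $x\ge b$. Following Ref. [5], we call the first positive zero $r_w$ of $J$ the watershed.

On $[a,b]$, gain balances loss at the density $\rho_0$, and we define

$$
\rho_0=\frac{\Pi-P_{\rm th}}{\gamma_c},\qquad U(x)=\frac{\ell^2}{2x^2}+g_c\rho_0+\frac{g_R\gamma_c}{R},
$$

$$
\beta=\gamma_c\Big(1-\frac{P_{\rm th}}\Pi\Big),\qquad c_s^2=\rho_0\Big(g_c-\frac{g_R\gamma_c}{\gamma_R}\frac{P_{\rm th}}{\Pi}\Big).
$$

At $\rho=\rho_0$ one has $Q=2(U-\mu)$ and $\rho\,\partial_\rho Q=2c_s^2-i\beta$. The inequality $c_s^2>0$ is the known condition for modulational stability of a uniform condensate at rest [10]. It holds on all of $(a,b)$ if $g_c\gamma_R\ge g_R\gamma_c$. With $\ell_c=\varepsilon m_c$, Eq. (1) says that

$$
\ell<\ell_c\iff\max_{[a,b]}U>U(a). \tag{4}
$$

***Stationary configuration of the black hole*** – Our two results are the following.

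**(I) Existence.** *Suppose that $U$ attains its maximum $\mu_0$ at a single point $x_w\in(a,b)$, that $\partial_x^2U(x_w)<0$, and that $c_s^2(x_w)>0$. Then for all small $\varepsilon$ there are stationary states such that, as $\varepsilon\to0$,*

$$
\mu\to\mu_0,\qquad \rho\to\rho_0,\qquad A\to0,\qquad v\to v_0=\operatorname{sgn}(x-x_w)\sqrt{2(\mu_0-U)} \tag{5}
$$

*uniformly on $[a,b]$, while $\rho\to0$ uniformly elsewhere.*

The limiting flow is supersonic at $a$ and $b$ and at rest radially at $x_w$. These states therefore have an inner and an outer horizon at finite density. The limiting horizon positions solve

$$
\frac{\ell^2}{2x^2}+\frac32g_c\rho_0(x)+\frac{g_R\gamma_c}{R}=\mu_0 . \tag{6}
$$

Call a sequence of stationary states *hydrodynamic* if $\rho(r_w)$ stays bounded away from zero and $\rho'\to0$ uniformly on an interval of fixed length centered at $r_w$. This asks only that the source of the inflow be a smooth condensate, as an acoustic metric requires. The states (5) are hydrodynamic.

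**(II) Kerr bound.** *Every hydrodynamic sequence of stationary states has $\ell\le\ell_c$.*

The conditions on the maximum in (I) hold for almost every $\ell<\ell_c$. The maximum is interior by Eq. (4) and $U(b)<U(a)$. With $t=1/(2x^2)$ we have $U=\ell^2t+\varphi(t)$, where $\varphi$ is independent of $\ell$. Thus $\max U$ is convex in $\ell^2$, and the maximizer is unique except at its countably many kinks. A degenerate maximum requires $-\ell^2$ to be a critical value of $d\varphi/dt$, and these values form a null set by Sard's theorem. So $\ell_c$ is the exact threshold whenever $c_s^2>0$ at the watershed.

We prove (I) by shooting, in the manner of Ważewski [11]. The inner solutions $\Psi\simeq B_1r^m$ start on the axis. The outer solutions $\Psi\simeq B_2H^{(1)}_m(kr)$, with $k^2=2\mu+i\gamma_c$ and ${\rm Im}\,k>0$, start at infinity. Both families are defined by the usual Volterra equations and depend continuously on $B_j>0$ and $\mu$.

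We fix a small $d$, then a small $\theta$, and then take $\varepsilon$ small. We put

$$
\mu=\mu_0+\nu,\qquad|\nu|\le\theta^2/4 .
$$

Within this proof $\ell$ stands for $\varepsilon m$, and all estimates are uniform for $\varepsilon m$ near its limit. We follow the inner solution through three tubes and stop it when it first meets an exit face. Below, $c$ and $C$ are positive constants.

***Dark core*** – Let $Z=-i(-Q)^{1/2}$, with the principal root. As in the Bremmer decomposition [12], introduce a reflection amplitude $S$ and an ingoing intensity $I$ by

$$
z=Z\,\frac{1+S}{1-S},\qquad I=\frac{\rho}{|1-S|^2}.
$$

Equation (3) becomes, exactly,

$$
S'=-2ZS-\tfrac12(1-S^2)\Theta,\qquad(\ln I)'=2\,{\rm Re}Z-{\rm Re}[(1+S)\Theta], \tag{7}
$$

$$
\Theta=\frac{(rZ)'}{rZ}=\varepsilon\,\partial_x\ln(xZ)+\frac{\rho\,\partial_\rho Q}{Q}\,{\rm Re}\,z .
$$

The first tube is $x\le x_1=a+\sqrt\varepsilon/\theta$, $I\le e\rho_0(x_1)$. In this section only, constants may depend on $\theta$.

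As long as $|S|\le1/2$, we have $\rho=O(\sqrt\varepsilon)$. Also, $Q$ stays away from $[0,\infty)$: near $a$ its real part is close to $2[U(a)-\mu]<0$, and elsewhere its imaginary part is negative. Hence $|Z|\ge c$, $|{\rm Im}Z|\le C$ and ${\rm Re}Z=-\Gamma/(2|{\rm Im}Z|)$. It follows that

$$
|\Theta|\le C\varepsilon+C\sqrt\varepsilon\,(|{\rm Re}Z|+|S|),\qquad|S|'\le-2\,{\rm Re}Z\,|S|+|\Theta| .
$$

For $x\le a-K\sqrt\varepsilon$, with $K$ large, ${\rm Re}Z\ge c(a-x)\ge cK\sqrt\varepsilon$. There $|S|'\le-{\rm Re}Z\,(|S|-C\sqrt\varepsilon)$. Since $S\to0$ on the axis, $|S|\le C\sqrt\varepsilon$.

The rest of the tube has length $O(\varepsilon^{-1/2})$ in $r$, and on it $|S|'\le C\sqrt\varepsilon|S|+C\varepsilon$. Gronwall's inequality gives $S=O(\sqrt\varepsilon)$ in the whole tube.

On the face $I=e\rho_0(x_1)$ we have $\rho\ge2\rho_0(x_1)$, so ${\rm Re}Z\ge c\sqrt\varepsilon$. Then $(\ln I)'>0$ by Eq. (7), and this face is a strict exit. We call solutions that reach it *high*.

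All sufficiently large $B_1$ are high. Otherwise $\Psi$ would solve a linear equation with coefficients bounded independently of $B_1$, and $|\Psi|$ at a fixed small radius would grow in proportion to $B_1$. For sufficiently small $B_1$, the ratio $I/\rho_0$ at $x_1$ is as small as we like.

***Transonic inflow*** – At $\varepsilon=0$ and frozen $x$, Eq. (3) has the equilibria $\rho=\rho_0$, $A=0$, $v^2=2(\mu-U)$. The linearization in $(\ln\rho,A,v)$ is

$$
\mathsf M=\begin{pmatrix}0&2&0\\2c_s^2&0&2v\\-\beta&-2v&0\end{pmatrix},\qquad
\det(\Lambda-\mathsf M)=\Lambda^3+4(v^2-c_s^2)\Lambda+4\beta v . \tag{8}
$$

For $v<0$ there is a positive root $\Lambda$. The other two have sum $-\Lambda$ and positive product, so their real parts are negative. This holds on both sides of the horizon, which therefore needs no separate treatment.

Put $\lambda=x-a$. As $\lambda\to0$ the roots tend to the distinct values $0$ and $\pm2i|v|$. Their real parts are $\Lambda\simeq\beta/|v|$ and $-\Lambda/2$, both of order $\lambda$.

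On $[x_1,x_w-d]$ we use $X=(\ln(I/\rho_0),S)$. Apart from terms $O(\varepsilon/\lambda)$, the vector field (7) is

$$
(0,-2Z_0S)+\rho_0(x)G(x,X).
$$

Here $Z_0=-i\sqrt{2(\mu-U)}$, and $G$ is smooth up to $x=a$ with $G(x,0)=0$. The nonlinear terms are thus $O(\lambda|X|^2)$. The linear part is smooth up to $a$ and is similar to $\mathsf M$ for $x>a$. Moreover $\varepsilon/\lambda\le\lambda\theta^2$, because $\lambda\ge\sqrt\varepsilon/\theta$.

Split $X$ smoothly into its unstable component $u$ and its two stable components $s$. Normalize them so that $(u,s)=X$ at $x=a$. For $|s|$ use the modulus of the complex eigencoordinate near $a$ and a quadratic Lyapunov form elsewhere, patched by a partition of unity. For $|u|,|s|\le\theta$ we obtain

$$
u'=\Lambda u+O(\lambda\theta^2),\qquad\Lambda\ge c\lambda,\qquad|s|'\le-c\lambda|s|+C\lambda\theta^2, \tag{9}
$$

with constants independent of $\theta$.

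The second tube is $|u|\le\theta$, $|s|\le C_1\theta^2$, with $C_1>C/c$. By Eq. (9) its $s$ face is a strict entrance. The faces $u=\theta$ and $u=-\theta$ are strict exits, which we label high and *low*.

A solution arriving at $x_1$ with $|u|\le\theta$ has $s=o(1)$, so it lies in this tube. One arriving with $|u|>\theta$ is stopped and labeled by the sign of $u$. This agrees with the label on the exit face of the first tube, where $u=1+o(1)$ at $x_1$. Small values of $B_1$ are low.

***Watershed*** – For $|x-x_w|\le d$ the function $v_0$ is smooth and has a simple zero. With $Y=\ln(\rho/\rho_0)$ and $V=v-v_0$, Eq. (3) reads

$$
\begin{aligned}
Y'&=2A+O(\varepsilon),\\
A'&=2c_s^2Y+2v_0V+V^2-A^2-2\nu+O(Y^2+\varepsilon),\\
V'&=-\beta Y-2v_0A-2AV+O(Y^2+\varepsilon).
\end{aligned}
$$

The linear part is $\mathsf M$ at $v=v_0$. Its eigenvalues are $\Lambda_\pm\simeq\pm2c_s$ and $D\sigma(x)$, where $D=(\beta/c_s^2)(x_w)>0$. The function $\sigma\simeq v_0$ is increasing and vanishes at $x_w$.

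From now on $(u,s,q)$ are the corresponding eigencoordinates. At $x_w$ the null vector is $(0,0,1)$, and we normalize $q=V+DA/2$ there. For $|u|,|s|\le\theta^{3/2}$ and $|q|\le5\theta$, each of $Y$, $A$ and $V-q$ is $O(\theta^{3/2}+|\sigma|\theta)$. Therefore

$$
\begin{aligned}
u'&=\Lambda_+u+O(\theta^2),\qquad s'=\Lambda_-s+O(\theta^2),\\
q'&=D\big(\sigma q+\tfrac12q^2-\nu\big)+O(\theta^{5/2}+|\sigma|\theta^2).
\end{aligned}\tag{10}
$$

The third tube lies over $[x_w-d,x_w]$, where $\sigma\le0$. It is given by $|u|,|s|\le\theta^{3/2}$ and $-\theta\le q\le q_+$. We take $q_+=\theta$ for $|\sigma|>2\theta$ and $q_+=5\theta$ for $|\sigma|\le2\theta$.

The $u$ faces are strict exits and the $s$ faces are strict entrances. On the $q$ faces, the bracket in Eq. (10) dominates the error:

- At $q=-\theta$ it is at least $|\sigma|\theta+\theta^2/4$, so this face is an entrance.
- At $q=\theta$, $|\sigma|\ge2\theta$, it is at most $-5|\sigma|\theta/8$, so this face is an entrance.
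- At $q=5\theta$, $|\sigma|\le2\theta$, it is at least $9\theta^2/4$, so this face is an exit.

At $x_w-d$ the old and new coordinates diagonalize the same unstable direction, at equilibria that differ by $O(\theta^2)$. With a suitable orientation, the new $u$ is a fixed positive multiple of the old one up to $O(\theta^2)$, while $s$ and $q$ are $O(\theta^2)$. We stop arrivals with $|u|>\theta^{3/2}$ and label them by the sign of $u$. This is again consistent with the earlier labels.

Now consider an inner solution that enters the third tube and does not leave through a $u$ face.

- If $\nu=\theta^2/4$ and $d$ is small, then $q'\le-c\theta^2$ for $0\le q\le\theta/2$. The solution reaches $x_w$ with $q<0$.
- If $\nu=-\theta^2/4$, the bracket is at least $\theta^2/8$ wherever $|\sigma|\le\theta/2$. That interval has length of order $\theta/\varepsilon$ in $r$, so the solution exits at $q=5\theta$.

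The outer solution is followed inward in the same way, with $Z=+i(-Q)^{1/2}$ and $b$ in place of $a$. Equations (7) and (10) keep their form when $r$, $Z$, $q$ and $\sigma$ change sign and $u$ and $s$ are exchanged. For $x\ge b$ one has $-{\rm Re}Z\ge c\min(1,x-b)$, and $S\to0$ at infinity, so the estimates of the first tube carry over. In that tube $\rho$ decays at a uniform exponential rate. Its integral is thus bounded independently of $B_2$, and large $B_2$ are again high. In its third tube the outer solution exits only through $|s|=\theta^{3/2}$ or $q=-5\theta$, and it always has $|u|<\theta^{3/2}$ and $q<\theta$.

It remains to match the two solutions. Let $(B_1,B_2,\nu)$ range over a box in which each $B_j$ runs from low to high values. Let $(u_1,s_1,q_1)$ be the point where the inner solution exits the third tube or reaches $x_w$. Since all exits are strict, this point is continuous on the closed set of parameters for which the solution enters that tube.

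Off this set, put $u_1=\theta^{3/2}$ for high solutions and $u_1=-\theta^{3/2}$ for low ones. The consistency of the labels makes $u_1$ continuous everywhere. Extend $s_1$ and $q_1$ continuously by Tietze's theorem, keeping $|s_1|<\theta^{3/2}$ and $q_1>-\theta$. Define $(u_2,s_2,q_2)$ likewise, with $s_2$ carrying the label, and set

$$
F=(u_1-u_2,\;s_2-s_1,\;q_2-q_1).
$$

The components $F_1$ and $F_2$ have opposite signs on the two $B_1$ faces and the two $B_2$ faces, respectively. Where $F_1=F_2=0$, both solutions entered their third tubes and neither left through a $u$ or $s$ face. At such points $F_3$ has the sign of $\nu$ on the faces $\nu=\pm\theta^2/4$. By compactness, $F_3+K\nu(|F_1|+|F_2|)$ has that sign on the whole of these faces when $K$ is large.

The Poincaré-Miranda theorem [13] states that a continuous map of a box has a zero if its $j$th component has opposite signs on the $j$th pair of faces, for every $j$. Hence $F$ has a zero. There $-\theta<q_1=q_2<\theta$, so neither solution was stopped. Both reach $x_w$ with the same $\rho$ and $z$, and a constant phase factor joins them into a solution of Eq. (2).

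Inside the tubes the errors in Eq. (5) are $O(\theta)$. Letting $\theta\to0$ slowly enough with $\varepsilon$ proves (I).

***Critical angular momentum*** – We now prove (II), passing to subsequences as needed. First we identify the chemical potential.

At the watershed $J'\ge0$, so $\rho(r_w)\le\rho_0(\varepsilon r_w)$. Hence $\varepsilon r_w\to x_\infty\in(a,b)$. Near $r_w$ the density and the gain tend to constants $\rho_\infty>0$ and $\Gamma_\infty$, and $J'=r\rho\Gamma$ gives $v\to\Gamma_\infty(r-r_w)$. For $f=|\Psi|$, the real part of Eq. (2) is

$$
(rf')'=r\,(v^2+{\rm Re}\,Q)\,f . \tag{11}
$$

Since $f'\to0$, the sum $\Gamma_\infty^2(r-r_w)^2+{\rm Re}\,Q$ tends weakly to zero. But ${\rm Re}\,Q$ is asymptotically independent of $r$ on this interval. So $\Gamma_\infty=0$, $\rho_\infty=\rho_0(x_\infty)$ and $\mu\to U(x_\infty)$.

Suppose that $U(x_\infty)<U(a)$. We show that the inflow then cannot cross the border $x=a$.

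At the global maximum of $f$, Eq. (11) gives $\rho\le\mu/g_c$. By Eq. (2), $\Psi'$ and $\Psi''$ are then bounded near the border as well. Translates of $\Psi$ centered at points with $x\to a$ converge to a bounded solution of $\Psi''=Q(a,|\Psi|^2)\Psi$ on the whole line.

Its current $j={\rm Im}(\bar\Psi\Psi')$ is bounded and obeys $j'=\rho\,\Gamma(a,\rho)\le-c\rho^2$. Thus $\rho^2$ is integrable, and $\rho$ and $j$ vanish at both ends of the line. Since $j$ is monotone, the limit is identically zero. The density is therefore as small as we like in a sufficiently narrow window around $a$.

Because $Q(a,0)\to2[U(a)-U(x_\infty)]>0$, we can fix $\delta$, with $a+2\delta<x_\infty$, such that ${\rm Re}\,Q\ge c$ for $|x-a|\le2\delta$. In this window $J<0$ and $f>0$, and $rf'$ increases by Eq. (11).

Limits of translates of $f$ centered at $x=a\pm\delta$ are bounded, nonnegative and satisfy $f''\ge cf$, so they vanish. We may therefore divide $\Psi$ by the value of $|\Psi|+|\Psi'|$ at either point and pass to a linear limit,

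$$
\alpha_1e^{\kappa r}+\alpha_2e^{-\kappa r}\not\equiv0,\qquad\kappa^2=Q(a\pm\delta,0),\qquad{\rm Re}\,\kappa>0 .
$$

Its current is nonpositive on the whole line.

- At $a-\delta$ there is net loss, so ${\rm Im}\,\kappa<0$. A nonzero $\alpha_2$ would give a positive current as $r\to-\infty$. Hence $\alpha_2=0$ and $f'>0$.
- At $a+\delta$ there is net gain, so ${\rm Im}\,\kappa>0$. A nonzero $\alpha_1$ would give a positive current as $r\to+\infty$. Hence $\alpha_1=0$ and $f'<0$.

This contradicts the growth of $rf'$. Therefore $U(x_\infty)\ge U(a)$, that is,

$$
\ell^2\le\frac{2g_c\rho_0(x_\infty)}{a^{-2}-x_\infty^{-2}}\le\ell_c^2,
$$

which proves (II).

***Extremal and super-extremal states*** – Equation (5) describes the approach to the bound. The maximizer of $\ell^2t+\varphi(t)$ is nondecreasing in $\ell$, so the watershed moves inward as the charge grows. At $\ell=\ell_c$ one has $\mu_0=U(a)$. The inflow then stalls at $r_*$, which becomes a classical turning point. This is the analytic counterpart of the vortex street reaching the gain-loss border in Ref. [5].

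If the supremum in Eq. (1) is approached only as $r\to r_*$, the inflow region shrinks to zero continuously. If it is attained at a larger radius, the inflow region keeps a finite width up to $m_c$ and is lost abruptly.

Both pumps of Ref. [5] are of the second type. That paper does not list its material constants, so we take those of Ref. [14]: $M_0=10^{-4}m_e$, $g_c=6\times10^{-3}\,{\rm meV}\,\mu{\rm m}^2$ and $\gamma_c=0.33\,{\rm ps}^{-1}$. We set $P_{\rm th}=P(r_*)$ with the quoted values of $r_*$. Direct evaluation of Eq. (1) gives:

| Pump of Ref. [5] | $r_*$ ($\mu$m) | Supremum at ($\mu$m) | $m_c$ | Simulation in Ref. [5] |
|---|---|---|---|---|
| Eq. (10) there | 31.5 | $\approx47$ | $\approx56$ | horizon lost at $m=62$, in steps of five |
| Eq. (2) there | 25.2 | $\approx29$ | $\approx65$ | vortices escape at $m=44$, horizon still present |

The first value is within about 10% of the simulation, although those rings are finite and were driven in time. The second is consistent with the horizon surviving until the vortices left. The ordering of the two values does not depend on the assumed constants.

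Finally, consider the super-extremal flow. Strictly outward flow is never stationary, since $J<0$ inside $r_*$. The inflow can nevertheless be made arbitrarily faint. Let $g_c\gamma_R\ge g_R\gamma_c$ and $\ell>\ell_c$, so that $U<U(a)$ on $(a,b]$. For any small $\eta>0$, add to $\Pi$ a smooth bump of height $O(\eta)$ supported in $(a,a+\eta)$. Choose it to give $U$ a unique nondegenerate maximum just above $U(a)$.

Result (I) now yields exact stationary states with outward flow for all $x>a+\eta$. Their horizon is confined to a collar of width $\eta$ and density $O(\eta)$. An arbitrarily small change of the pump thus supports a stationary state that looks like the naked singularity of Ref. [5] at any fixed resolution.

***Conclusions*** – We have shown that Eq. (1) is the sharp Kerr bound for stationary hydrodynamic black holes in large polariton rings. Below it, exact solutions exist under the generic conditions of (I), with the flow (5) and the horizons (6). Above it, a centrifugal barrier at the gain-loss border blocks the inflow. The bound is set by the pump profile and the single combination $M_0g_c/\gamma_c$.

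These results concern axisymmetric stationary states in the large-ring limit. They do not exclude supercritical states whose watershed is dark or sharply structured. They also do not establish dynamical stability, and azimuthal instabilities [14] can remove vortices before $m_c$ is reached.
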